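\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\def\p{\partial}
\def\ve{\varepsilon}
\def\na{\nabla}
\def\al{\alpha}
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\jy{\langle y\rangle}
\newcommand{\sect}[1]{\vskip 0.5cm\centerline{\bf #1}\nopagebreak\vskip 0.3cm}

\begin{document}

\title{A short proof of global existence for smooth symmetric 2-D flows
of Chaplygin gases with variable entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\vskip 0.3cm

Ding, Witt and Yin proved that a small, compactly supported, radially symmetric
perturbation of a constant state of the 2-D full Euler system of Chaplygin gases
stays smooth for all time. We give a short proof of their theorem. In a Lagrangian
coordinate adapted to the entropy, the ratio by which a disc of gas has expanded
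solves a radial wave equation in four space dimensions. Four-dimensional radial
functions decay fast enough in space for one multiplier identity to absorb both the
nonlinearity and the entropy gradient. As a result, a single unweighted Sobolev energy,
slightly modified, is nonincreasing. No decay in time, null form estimate or
commuting vector field other than the spatial translations is used.

\sect{\S 1. Introduction and main results}

Smooth motions of an inviscid gas in the plane, with density $\rho>0$, velocity
$u=(u_1,u_2)$, pressure $P$ and specific entropy $S$, are described by the full
compressible Euler system
\begin{equation}
\left\{
\begin{aligned}
&\p_t\rho+\operatorname{div}(\rho u)=0,\\
&\p_tu+u\cdot\na u+\frac{\na P}{\rho}=0,\\
&\p_tS+u\cdot\na S=0,
\end{aligned}
\right.\tag{1.1}
\end{equation}
where $t\ge0$ and $x\in\R^2$. A Chaplygin gas has the pressure law
\begin{equation}
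P=P_0-\frac{A(S)}{\rho},\tag{1.2}
\end{equation}
with a constant $P_0>0$ and a smooth function $A>0$. Fix constants $\bar\rho>0$ and
$\bar S$ with $P_0-A(\bar S)/\bar\rho>0$, write $r=|x|$, and prescribe
\begin{equation}
\rho(0,x)=\bar\rho+\ve\rho_0(r),\qquad u(0,x)=\ve U_0(r)\frac xr,\qquad
S(0,x)=\bar S+\ve S_0(r).\tag{1.3}
\end{equation}
Here $\rho_0(r)$, $U_0(r)x/r$ and $S_0(r)$, as functions of $x$, belong to
$C_0^\infty(B(0,M))$ for some $M>0$.

We shall prove the following theorem of Ding, Witt and Yin \cite{DWY}.

\medskip
{\bf Theorem 1.1.} {\it For all sufficiently small $\ve>0$, problem (1.1)--(1.3) has a
solution in $C^\infty([0,\infty)\times\R^2)$ of the form
$(\rho,u,S)=\big(\rho(t,r),U(t,r)\frac xr,S(t,r)\big)$. It satisfies
$$\sup_{t\ge0}\|(\rho-\bar\rho,u,S-\bar S)(t)\|_{W^{1,\infty}(\R^2)}\le C\ve.$$}

{\bf Remark 1.1.} {\it Polytropic gases behave differently: their small symmetric
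perturbations generally lose smoothness in finite time \cite{Al93}. For Chaplygin
gases, the 3-D analogue of Theorem 1.1 is due to Godin \cite{Go}. The 2-D proof in
\cite{DWY} compares the flow with a global isentropic flow supplied by Alinhac's
theorem \cite{Al01}. It then combines the two null conditions, a ghost weight,
interior and exterior decay estimates, and energies at two levels of regularity.
Hou and Yin \cite{HY1,HY2} extended the result to axisymmetric flows with vorticity.
Wei, Zhang and Zhao \cite{WZZ} simplified the axisymmetric problem, and allowed large
angular velocities, by passing to Lagrangian coordinates and a single wave equation
with variable coefficients. A recent survey is \cite[\S 1.2]{GLTY}, where the result
of \cite{WZZ} is listed among those for isentropic flows.}

\medskip
{\bf Remark 1.2.} {\it The hypothesis $A'(\bar S)\ne0$ of \cite{DWY} is not needed.
The proof also covers the 3-D symmetric case; see Remark 4.1.}
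\medskip

We now describe the proof. Label the particles by a radius $y$ for which
$\rho/A(S)$ becomes uniform, and let $R(t,y)$ be the distance of the particle $y$ from
the origin. After a normalization of time, $w=(R/y)^2$ satisfies
\begin{equation}
\p_t^2w-\frac{w}{a(y)}\Big(\p_y^2w+\frac3y\p_yw\Big)=\frac{(\p_tw)^2}{2w},\tag{1.4}
\end{equation}
where $a-1$ is small, compactly supported and independent of $t$. This is a radial wave
equation on $\R^4$. The law (1.2) is what makes the wave speed independent of the
derivatives of $w$. On $\R^4$ a bound on the Sobolev energy already gives
$|\p w|\le C\ve(1+y)^{-3/2}$. The weight $(1+y)^{-3/2}$ is integrable in $y$, so a
Morawetz multiplier produces a positive term with this very weight. Every error is a
small multiple of that term, and the energy estimate closes at once.

The closest earlier works are \cite{WZZ} and \cite{LW}. The use of Lagrangian
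coordinates for this problem is due to \cite{WZZ}. Only the abstract of that paper was
available to us, so we do not compare the two proofs step by step, and we claim no
priority for the reduction. Liu and Wang \cite{LW}, following \cite{HWY}, combined local
energy estimates with radial decay to solve 4-D equations such as (1.4) with $a\equiv1$,
at low regularity. Our \S 3 and \S 4 are an elementary version of that method which
also absorbs $\na a$. The multiplier goes back to Morawetz \cite{Mo}, and in the form
used here to \cite{St,MS}. The radial inequality is that of Strauss \cite{Str}. Gaining
two dimensions by dividing by the radius is familiar from equivariant wave maps
\cite{ST}. None of these results is assumed below: we quote only the local theory of
symmetric hyperbolic systems and the Sobolev embedding $H^3(\R^4)\subset L^\infty(\R^4)$.

In \S 2 we derive (1.4) and the pointwise bounds. The multiplier inequality is proved
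in \S 3. In \S 4 we deduce the uniform energy bound and Theorem 1.1.

The following notation is used throughout.

Points of $\R^4$ are denoted by $z$, and $y=|z|$, $\jy=1+y$. Subscripts $t,r,y$ denote
derivatives.

For functions of $(t,z)$, $\na$ and $\Delta$ act in $z\in\R^4$, and $\p=(\p_t,\na)$.
Integrals without limits and the $L^2$ norm $\|\cdot\|$ are taken over $\R^4$.

The constants $C$ may depend on $A,\bar\rho,\bar S,M,\rho_0,U_0,S_0$, but not on $\ve$,
on time, or on the parameter $\delta$ of \S 4.

\sect{\S 2. The reduction to a 4-D wave equation and some preliminaries}

Put
$$a=\frac{A(S)}{A(\bar S)},\qquad \tau=\frac{a\bar\rho}{\rho},\qquad
\bar c=\frac{A(\bar S)^{1/2}}{\bar\rho},$$
so that $P=P_0-A(\bar S)\tau/\bar\rho$. We replace $(t,u,U_0)$ by
$(\bar ct,u/\bar c,U_0/\bar c)$ and write $D_t=\p_t+u\cdot\na_x$. Then (1.1)--(1.2) becomes
\begin{equation}
D_t\tau-\tau\operatorname{div}u=0,\qquad aD_tu-\tau\na_x\tau=0,\qquad D_tS=0.\tag{2.1}
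\end{equation}
This is a symmetric hyperbolic system for $V=(\tau,u,S)$ in the state space
$\{\tau>0\}$. Its largest characteristic speed at $\bar V=(1,0,\bar S)$ is $1$. The
classical local theory (\cite[Chapter 2]{Ma}; see \cite{Si} for (ii)) gives the following.

\smallskip
(i) There is a unique smooth solution on a maximal interval $[0,T^*)$, with
$V-\bar V\in C([0,T^*);H^s(\R^2))$ for every $s$.

(ii) $V=\bar V$ for $r\ge M+t$.

(iii) If $V$ stays in a compact subset of the state space and its first derivatives are
bounded on $[0,T^*)\times\R^2$, then $T^*=\infty$.
\smallskip

The system and the data are invariant under rotations and reflections. By uniqueness,
$V=(\tau(t,r),U(t,r)x/r,S(t,r))$. Restricting to the $x_1$-axis, we regard $\tau,S$ as
smooth even functions of $r\in\R$, and $U$ as a smooth odd one.

Conversely, if $h(y)$ is smooth and even, then $h(|z|)$ is smooth on $\R^4$. Indeed,
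$h'(y)/y=\int_0^1h''(\theta y)\,d\theta$ is again smooth and even, and
$\p_{z_j}h(|z|)=z_jh'(|z|)/|z|$, so one can iterate. The same is true with parameters.

Define the Lagrangian label by
\begin{equation}
Y(t,r)=r\Big(2\int_0^1\frac{\theta\,d\theta}{\tau(t,\theta r)}\Big)^{1/2},
\qquad\text{so that}\qquad Y^2=2\int_0^r\frac{s\,ds}{\tau(t,s)}.\tag{2.2}
\end{equation}
The function $Y$ is smooth and odd in $r$, and it tends to $\infty$ with $r$. We have
$YY_r=r/\tau$ and $Y_r(t,0)=\tau(t,0)^{-1/2}$, so $Y_r>0$. Hence $Y(t,\cdot)$ has an
odd inverse $R(t,\cdot)$, which is smooth in $(t,y)$. The function
$$w(t,y)=\Big(\frac{R(t,y)}{y}\Big)^2$$
is smooth, positive and even in $y$. We view it as a smooth radial function on
$[0,T^*)\times\R^4$.

\medskip
{\bf Lemma 2.1.} {\it At $r=R(t,y)$, the entropy $S$ and the coefficient $a$ depend on
$y$ only, and
\begin{equation}
\tau=w+\frac y2w_y,\qquad U=\frac{yw_t}{2\sqrt w},\qquad R_y=\frac{\tau}{\sqrt w}.\tag{2.3}
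\end{equation}
Moreover, on $[0,T^*)\times\R^4$,
\begin{equation}
w_{tt}-\frac wa\Delta w=\frac{w_t^2}{2w}.\tag{2.4}
\end{equation}}

{\bf Proof.} By continuity it suffices to consider $y>0$. The first equation of (2.1)
reads $(r/\tau)_t+(rU/\tau)_r=0$. Thus (2.2) gives $YY_t=-rU/\tau=-UYY_r$, which means
that $R_t=U(t,R)$. So $D_t$ is the time derivative at fixed $y$, and $S$ and $a$ depend on
$y$ only. From $YY_r=r/\tau$ we get $\tau=RR_y/y$. Since $R=y\sqrt w$, (2.3) follows.

Differentiating the first formula of (2.3), we find
\begin{equation}
\p_y\big(\tau(t,R)\big)=\frac y2\Big(w_{yy}+\frac3yw_y\Big)=\frac y2\Delta w.\tag{2.5}
\end{equation}
By the third formula of (2.3), $\tau\p_r=\sqrt w\,\p_y$. The momentum equation
$aR_{tt}=\tau\tau_r$ therefore becomes $a(\sqrt w)_{tt}=\frac12\sqrt w\,\Delta w$, which is
(2.4). \hfill$\square$
\medskip

The only energy we need is
$$E(t)=\sum_{|\al|\le5}\|\p\na^\al w(t)\|^2.$$

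{\bf Lemma 2.2.} {\it For small $\ve>0$ there is a constant $\kappa=O(\ve)$ such that
\begin{equation}
w=1-\kappa y^{-2}\quad\text{for } y\ge M+1+t.\tag{2.6}
\end{equation}
In particular, $E$ is finite and continuous on $[0,T^*)$. Furthermore,
\begin{equation}
E(0)\le C_0\ve^2,\qquad \sum_{|\al|\le5}|\na^\al(a-1)|\le C\ve\jy^{-3/2},\tag{2.7}
\end{equation}
with $C_0$ independent of $\ve$.}

\medskip
{\bf Proof.} In the region $r\ge M+t$ we have $\tau=1$ and $U=0$, hence $YY_r=r$ and
$Y_t=0$. So $Y^2-r^2$ is constant there, and it equals
$$\kappa=2\int_0^M\Big(\frac1{\tau(0,s)}-1\Big)s\,ds=O(\ve).$$
If $|\kappa|\le1$, then $Y(t,M+t)\le M+1+t$. For $y\ge M+1+t$ it follows that $R\ge M+t$
and $R^2=y^2-\kappa$. This proves (2.6), and also that $a=1$ for $y\ge M+1$.

By (2.2) and the inverse function theorem, $R(0,y)$ is smooth in $(\ve,y)$ for $\ve$
near $0$, and it equals $y$ when $\ve=0$. Hence the three functions
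$$w(0,\cdot)-1,\qquad w_t(0,\cdot)=2\ve\sqrt{w(0,\cdot)}\,\frac{U_0(R(0,y))}{y},\qquad a-1$$
are smooth in $(\ve,z)$ and vanish when $\ve=0$. Each of their $z$-derivatives is thus
$O(\ve)$ on $\{y\le M+1\}$. Outside this ball they equal $-\kappa y^{-2}$, $0$ and $0$.
Since $y^{-3}$ is square integrable near infinity in $\R^4$, we obtain (2.7).
\hfill$\square$

\medskip
{\bf Lemma 2.3.} {\it For $0\le t<T^*$,
\begin{equation}
|w-1|+\jy^{3/2}\sum_{|\al|\le2}|\p\na^\al w|\le CE(t)^{1/2}.\tag{2.8}
\end{equation}}

{\bf Proof.} Let $N_k=|\na^kw_t|^2+|\na^{k+1}w|^2$, where $|\cdot|$ is the Euclidean norm
of the full tensor of derivatives. This norm is invariant under rotations, so $N_k$ is a
radial function. Also $|\p_yN_k|\le N_k+N_{k+1}$, and $N_k\to0$ at infinity by (2.6).
Consequently, for $k\le2$,
$$y^3N_k(t,y)\le\int_y^\infty(N_k+N_{k+1})(t,s)\,s^3\,ds\le CE(t).$$
The embedding $H^3(\R^4)\subset L^\infty(\R^4)$ gives $N_k\le CE(t)$ for $k\le2$ as well.
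This proves the bound on the derivatives. The bound on $w-1$ follows by integrating
$w_y$ from $y$ to $\infty$. \hfill$\square$

\sect{\S 3. A multiplier inequality}

Set
$$f(y)=\frac12\big(1-\jy^{-1/2}\big),\qquad g=\frac{3f}{2y},\qquad L\phi=f\phi_y+g\phi.$$
Then $f'=\frac14\jy^{-3/2}$ and $f''=-\frac38\jy^{-5/2}$. Since $f$ is concave with
$f(0)=0$, and since $1-\jy^{-1/2}\le1-\jy^{-1}=y/\jy$, we have
\begin{equation}
0\le f\le\frac12,\qquad f'\le\frac fy,\qquad 0\le g\le\jy^{-1}.\tag{3.1}
\end{equation}
With $\Delta=\p_y^2+\frac3y\p_y$, this gives
\begin{equation}
-\frac12\Delta g=\frac34\Big\{-\frac{f''}y+\frac1{y^2}\Big(\frac fy-f'\Big)\Big\}
\ge\frac9{32}\jy^{-7/2}.\tag{3.2}
\end{equation}

{\bf Lemma 3.1.} {\it Let $b$ and $\phi$ be smooth functions on $[0,T]\times\R^4$, not
necessarily radial, with $\frac12\le b\le2$. Suppose that, outside a fixed ball, $\phi$ is
independent of $t$ and $\na^k\phi=O(y^{-2-k})$ for $k\le2$. Define
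$$\cE[\phi]=\int\Big\{\frac12\big(b\phi_t^2+|\na\phi|^2\big)+b\phi_tL\phi\Big\}dz,\qquad
q[\phi]=|\p\phi|^2+\jy^{-2}\phi^2,$$
and let $G=b\phi_{tt}-\Delta\phi$. Then
\begin{equation}
\frac1{16}\|\p\phi\|^2\le\cE[\phi]\le2\|\p\phi\|^2\tag{3.3}
\end{equation}
and
\begin{equation}
\frac d{dt}\cE[\phi]+\frac1{16}\int\jy^{-3/2}q[\phi]\,dz
\le2\int\Big(|G|\,q[\phi]^{1/2}+|\p b|\,q[\phi]\Big)dz.\tag{3.4}
\end{equation}}

{\bf Proof.} In the integrations by parts below, the boundary terms on the sphere of
radius $y$ are $O(y^{-3})$ as $y\to\infty$. They are $O(y^2)$ as $y\to0$, because $g$ and
$fz/y$ are Lipschitz. So they all vanish in the limit.

Expanding the square and integrating the cross term by parts, we have
$$\Big\|\phi_y+\frac3{2y}\phi\Big\|^2=\|\phi_y\|^2-\frac34\Big\|\frac\phi y\Big\|^2 .$$
Hence $\|L\phi\|\le\frac12\|\na\phi\|$, and
$$\Big|\int b\phi_tL\phi\,dz\Big|\le\frac{\sqrt2}4\int\big(b\phi_t^2+|\na\phi|^2\big)dz.$$
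As $\frac12-\frac{\sqrt2}4>\frac18$ and $\frac12\le b\le2$, (3.3) follows.

For (3.4) we multiply $G$ by $\phi_t+L\phi$. First,
\begin{equation}
\int G\phi_t\,dz=\frac d{dt}\int\frac12\big(b\phi_t^2+|\na\phi|^2\big)dz
-\frac12\int b_t\phi_t^2\,dz.\tag{3.5}
\end{equation}
Next, $\operatorname{div}(fz/y)=f'+2g$, so that
$-\int b\phi_tL\phi_t\,dz=\frac12\int(bf)_y\phi_t^2\,dz$. Therefore
\begin{equation}
\int b\phi_{tt}L\phi\,dz=\frac d{dt}\int b\phi_tL\phi\,dz
+\int\Big\{\frac12(bf'+fb_y)\phi_t^2-b_t\phi_tL\phi\Big\}dz.\tag{3.6}
\end{equation}
Finally,
$$\na\phi\cdot\na L\phi=f'\phi_y^2+\frac fy\big(|\na\phi|^2-\phi_y^2\big)
+\frac f2\p_y|\na\phi|^2+g|\na\phi|^2+\frac12\na g\cdot\na(\phi^2).$$
Integrating the third and fifth terms by parts, we get
\begin{equation}
-\int\Delta\phi\,L\phi\,dz=\int\Big\{\frac{f'}2|\na\phi|^2
+\Big(\frac fy-f'\Big)\big(|\na\phi|^2-\phi_y^2\big)-\frac12(\Delta g)\phi^2\Big\}dz.\tag{3.7}
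\end{equation}
The middle term of (3.7) is nonnegative by (3.1). We drop it and add (3.5)--(3.7):
\begin{align*}
&\frac d{dt}\cE[\phi]+\int\Big\{\frac{f'}2\big(b\phi_t^2+|\na\phi|^2\big)
-\frac12(\Delta g)\phi^2\Big\}dz\\
&\qquad\le\int\Big\{G(\phi_t+L\phi)+b_t\phi_t\Big(\frac12\phi_t+L\phi\Big)
-\frac12fb_y\phi_t^2\Big\}dz.
\end{align*}
By the formula for $f'$ and (3.2), the integrand on the left is at least
$\frac1{16}\jy^{-3/2}q[\phi]$. By (3.1), $|\phi_t|+|L\phi|\le\frac32q[\phi]^{1/2}$, so the
right-hand side is bounded by that of (3.4). \hfill$\square$

\sect{\S 4. The uniform energy estimate and proof of Theorem 1.1}

{\bf Lemma 4.1.} {\it There is $\delta\in(0,1)$ with the following property. If
$\ve\le\delta$, $T<T^*$ and $E(t)\le\delta^2$ on $[0,T]$, then $E(t)\le32E(0)$ on $[0,T]$.}

\medskip
{\bf Proof.} Let $b=a/w$. For small $\delta$, (2.7) and (2.8) show that $a$, $w$ and $b$
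take values in $[\frac12,2]$, and that
\begin{equation}
|\p b|+\sum_{|\beta|\le2}|\p\na^\beta w|\le C\delta\jy^{-3/2}.\tag{4.1}
\end{equation}
For $|\al|\le5$ put $\phi_\al=\na^\al(w-1)$, and let $Q=\sum_{|\al|\le5}q[\phi_\al]$.
By (2.6), Lemma 3.1 applies to each $\phi_\al$. Differentiating (2.4) and multiplying
by $b$, we obtain
$$G_\al:=b\,\p_t^2\phi_\al-\Delta\phi_\al
=b\Big\{\Big[\na^\al,\frac wa\Big]\Delta w+\na^\al\Big(\frac{w_t^2}{2w}\Big)\Big\}.$$
We claim that
\begin{equation}
|G_\al|\le C\delta\jy^{-3/2}Q^{1/2}.\tag{4.2}
\end{equation}
By the Leibniz rule, the commutator is a linear combination of the terms
$$\na^{\gamma_1}(a^{-1})\,\na^{\gamma_2}w\,\na^{\gamma_3}\Delta w,\qquad
\gamma_1+\gamma_2+\gamma_3=\al,\quad|\gamma_3|<|\al|.$$
If $\gamma_2=0$, then $\gamma_1\ne0$ and $|\gamma_3|\le4$. In this case the first factor is at
most $C\ve\jy^{-3/2}$ by (2.7), and the last is at most $CQ^{1/2}$, as required.

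The terms with $\gamma_2\ne0$, and all the terms of $\na^\al(w_t^2/2w)$, are bounded by
sums of products
$$C\,|\p\na^{\beta_1}w|\cdots|\p\na^{\beta_m}w|,\qquad m\ge2,\quad
|\beta_1|+\dots+|\beta_m|\le5.$$
In such a product at most one $|\beta_j|$ exceeds $2$. We bound a factor of highest order by
$Q^{1/2}$ and the others, of which there is at least one, by (4.1). This proves (4.2).

Now sum (3.4) over $|\al|\le5$ and insert (4.1) and (4.2). The result is
$$\frac d{dt}\sum_{|\al|\le5}\cE[\phi_\al]+\Big(\frac1{16}-C\delta\Big)\int\jy^{-3/2}Q\,dz\le0.$$
Choose $\delta$ so that $C\delta\le\frac1{16}$. Then $\sum_{|\al|\le5}\cE[\phi_\al]$ is
nonincreasing, and (3.3) gives $\frac1{16}E(t)\le2E(0)$. \hfill$\square$

\medskip
{\bf Proof of Theorem 1.1.} Take $\ve\le\delta$ so small that $32C_0\ve^2<\delta^2$.
Then $E(0)<\delta^2$. At a first time with $E(t)=\delta^2$, Lemma 4.1 and (2.7) would give
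$E(t)\le32C_0\ve^2<\delta^2$. So there is no such time, and Lemma 4.1 yields
$E(t)\le32C_0\ve^2$ on all of $[0,T^*)$. By Lemma 2.3,
\begin{equation}
|w-1|+\jy\big(|\p w|+|\na\p w|\big)\le C\ve\quad\text{on }[0,T^*)\times\R^4.\tag{4.3}
\end{equation}
From (2.3) we get $|\tau-1|+|U|\le C\ve$. In particular $R_y=\tau/\sqrt w$ lies in
$[\frac12,2]$ for small $\ve$. By (2.3), (2.5) and $S=\bar S+\ve S_0(R(0,y))$, we have at
$r=R(t,y)$
$$\frac Ur=\frac{w_t}{2w},\qquad
U_r=\frac1{R_y}\p_y\Big(\frac{yw_t}{2\sqrt w}\Big),\qquad
\tau_r=\frac{y\Delta w}{2R_y},\qquad
S_r=\ve S_0'(R(0,y))\frac{R_y(0,y)}{R_y(t,y)}.$$
Each of these is $O(\ve)$ by (4.3). Since $|\na_xu|^2=U_r^2+(U/r)^2$, we conclude that
$$|V-\bar V|+|\na_xV|\le C\ve\quad\text{on }[0,T^*)\times\R^2.$$
Thus $V$ stays in a compact subset of $\{\tau>0\}$, and $\p_tV$ is bounded by (2.1).
Property (iii) of \S 2 gives $T^*=\infty$.

Undoing the scaling and setting $\rho=a\bar\rho/\tau$, we obtain a global smooth symmetric
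solution of (1.1)--(1.3) with the stated bound. Its density and pressure are positive,
because they stay within $C\ve$ of their constant values. \hfill$\square$

\medskip
{\bf Remark 4.1.} {\it For spherically symmetric flows in $\R^3$, the case of \cite{Go},
take $Y^3=3\int_0^r\tau^{-1}s^2ds$ and $w=(R/y)^3$. Then $\tau=w+\frac y3w_y$,
$w=1-\kappa y^{-3}$ for large $y$, and
$$w_{tt}-\frac{w^{4/3}}a\Delta w=\frac{2w_t^2}{3w}\qquad\text{on }\R^5.$$
Use $b=aw^{-4/3}$, the same $f$, and $g=2f/y$. In $\R^5$ one has
$$-\frac12\Delta g=-\frac{f''}y+\frac2{y^2}\Big(\frac fy-f'\Big),\qquad
\Big\|\phi_y+\frac2y\phi\Big\|^2=\|\phi_y\|^2-2\Big\|\frac\phi y\Big\|^2,$$
and $H^3(\R^5)\subset L^\infty(\R^5)$. With these changes the argument is the same.}

\end{document}
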